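\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\se}{\mathsf e}
\newcommand{\sL}{\mathsf l}
\newcommand{\sr}{\mathsf r}
\DeclareMathOperator{\osc}{osc}
\title[Phase transitions and random images]
{Phase Transitions of Intermediate Coverings and Random Images at All Scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the phase structure of the intermediate dimensions of Cantor
sets with delayed contractions. The dimension curve has infinitely many
corners, exactly one near each positive integer power of the delay, and
is real analytic elsewhere. Each branch is given by four equations for
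two orbits of one convex map. These orbits also yield the sharp constant
at the Hausdorff endpoint. For a ReLU tangent kernel with a perturbed
input law, we compute the covering thresholds of fractional Brownian
images of the spectrum, for every Hurst index and a half-line of
perturbation exponents. These thresholds hold almost surely at all real scales.
\end{abstract}
\maketitle

\section{Introduction}

We strengthen the Cantor and spectral theorems of Zhao, Zhao, Zhou and
Zang~\cite{Z} on intermediate coverings.

\subsection{Costs, profiles, and notation}

Let $S^s_{r,\theta}(F)$ be the infimum of $\sum_i|U_i|^s$ over covers of
$F\subset\R$ by intervals with $r\le|U_i|\le r^\theta$. Its critical
exponents as $r\downarrow0$ are the lower and upper intermediate
dimensions of $F$~\cite{FFK}.

Let $0<\beta<1$ and $M\ge100$. The Cantor set $E_{\beta,M}\subset[0,1]$
of~\cite{BBFLX} has one generating interval for each binary word
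$\omega_1\cdots\omega_n$. This interval shares an endpoint with its
parent and has length
\[
 M^{-n}\,2^{\,\sum_{j\le\beta n}\omega_j-\beta\sum_{j\le n}\omega_j}.
\]
Write $\lambda=\log M$, $c=\log2$, $d_0=c/\lambda=\dim_HE_{\beta,M}$, and
$h(u)=-u\log u-(1-u)\log(1-u)$. A \emph{profile} is a measurable map
$f:[0,1]\to[0,1]$, taken up to null sets. Its entropy and length are
\[
 A_f(t)=\int_0^th(f),\qquad
 L_f(t)=\lambda t+c\beta\int_0^tf-c\int_0^{\beta t}f.
\]
We use the following facts from
\cite[Theorem~6.1, Lemmas~6.3 and~7.1, Proposition~6.6]{Z}. Both
intermediate dimensions of $E_{\beta,M}$ equal a number $d_\theta>d_0$,
which is continuous in $\theta$ and tends to $d_0$ as $\theta\downarrow0$.
For $0<\theta<1$,
\begin{equation}\label{eq:var}
 d_\theta=\max_{(f,\tau):\,L_f(\tau)=\theta L_f(1)}\
          \min_{\tau\le t\le1}\frac{A_f(t)}{L_f(t)}.
\end{equation}
A pair in \eqref{eq:var} is \emph{admissible}, $[\tau,1]$ is its
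\emph{window}, and the inner minimum is its \emph{value}.

Throughout, $B_H$ is a standard real fractional Brownian motion of index $0<H<1$.

\subsection{Main results}

\begin{maintheorem}[Complete phase structure and sharp endpoint]\label{main:cantor}
For every $0<\beta<1$ and $M\ge100$ there are parameters
$1=\theta_0>\theta_1>\theta_2>\cdots$, with
$|\log(\theta_n/\beta^n)|\le\beta(1-\beta)/100$, such that the following hold.
\begin{enumerate}
\item On $(\theta_{n+1},\theta_n)$ the curve $d_\theta$ is real analytic,
has positive derivative, and is determined by the equations
\eqref{eq:system}. The maximizer in \eqref{eq:var} is unique, is constant
on each of $2n+4$ intervals, and satisfies $A_f=d_\theta L_f$ on its
whole window.
\item At each $\theta_n$, $n\ge1$, there are exactly two maximizers, and
the left derivative of $d_\theta$ is strictly smaller than the right derivative.
\item As $\theta\downarrow0$,
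\[
 d_\theta=\frac c\lambda+
 \frac{\pi^2c^4\beta^2(\log\beta)^2}{2\lambda^3(\log\theta)^2}
 +O\bigl(|\log\theta|^{-3}\bigr).
\]
\end{enumerate}
\end{maintheorem}

Theorem~\ref{thm:branches} gives the branches and an exact equation for
every $\theta_n$. The proof shows that all constraints in a window are
active, that $\tau$ is never a power of $\beta$, and that adjacent
branches cross transversally.

The description passes to two related families. For
$c/(\lambda-\beta c)\le H<1$, the dimension curve of $B_H(E_{\beta,M})$
is almost surely $d_\theta/H$ \cite[Theorem~6.2 and Proposition~6.6]{Z}.
The lower and upper curves of the oscillating set of \cite{BBFLX} are
those of $E_{\beta,M+1}$ and $E_{\beta,M}$ \cite[Theorem~10.1]{Z}.
All of these curves therefore have infinitely many corners.

The second result concerns the ReLU tangent kernel
$\pi^{-1}\{\sqrt{1-t^2}+2t(\pi-\arccos t)\}$, $t=x\cdot y$, on $S^2$.
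For $0<\delta<1/2$, give the input the density $1+\delta(3x_3^2-1)/2$
relative to uniform probability measure. Let $\mathcal E_\delta$ be the
spectrum of the resulting integral operator, as a subset of $\R$. For
$\alpha>0$, put $v(u)=H(\alpha+3u)$ and
\begin{equation}\label{eq:D}
 D_{\alpha,H}(\theta)=\max_{u\ge0}\ \min\left\{2u,\ 1-\frac{3Hu}\theta,\
 \max\Bigl\{u,\frac u{v(u)},1+\frac{u-v(u)}\theta\Bigr\}\right\}.
\end{equation}

\begin{maintheorem}[Spectral images at all real scales]\label{main:spectral}
Fix $0<H<1$. Almost surely, for all $0<\theta\le1$ and all
$\alpha\ge\theta/(2\theta+3H)$, as $r\downarrow0$ through the real numbers,
\[
 S^s_{r,\theta}\bigl(B_H(\mathcal E_{r^\alpha})\bigr)\longrightarrow
 \begin{cases}\infty,&0<s<D_{\alpha,H}(\theta),\\
 0,&D_{\alpha,H}(\theta)<s<1.\end{cases}
\]
\end{maintheorem}

For Brownian motion this covers every $\alpha\ge2/7$ at all $\theta$.
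For $\alpha<\theta/(2\theta+3H)$ we prove only the convergence to zero.

\subsection{Relation to previous work}

Theorem~2 of \cite{Z} proves \eqref{eq:var} and identifies the maximizer
for $\theta$ above an explicit constant larger than $\beta$. It shows
that the nonanalytic points form a nonempty, locally finite set, and it
bounds $d_\theta-d_0$ between two multiples of $(\log\theta)^{-2}$.
Theorem~9.1 there locates the first transition as $M\to\infty$.
Section~12 of that paper asks for an exact transition equation, for the
maximizer beyond the transition, for differentiability there, and whether
there are infinitely many transitions. Theorem~\ref{main:cantor} settles
these four questions.

Banaji and Kolossv\'ary~\cite{BK} found infinitely many corners for
Bedford--McMullen carpets by iterating a convex map. Their corners occur
where two families of covering scales line up. Here the corresponding
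alignment $\tau=\beta^n$ is never optimal, and the maximizer jumps across it.

The map $T$ below comes from \cite[Lemma~9.2]{Z}. Cell averaging and the
use of convex duality on each range of $\tau$ come from \cite[Section~7]{Z}.
Our treatment of intervals where a multiplier is constant resembles
ironing~\cite{My}. The endpoint constant is a passage time near a
saddle-node, as in~\cite{PM}.

Intermediate dimensions of fractional Brownian images were studied in
\cite{Bu,Fa}. Theorem~1 of \cite{Z} treats $H=1/2$ and $\alpha=1,2$, with
almost-sure divergence only along a prescribed geometric sequence. Its
eigenvalue spacing estimate for the $m$th band needs $\delta m^2\ll1$;
ours needs $\delta m\ll1$. Formula~\eqref{eq:D} and the three covers behind
it come from \cite[Theorem~2.1]{Z}. To reach all real scales we use the
moment method for Gaussian local times~\cite{Pi,Xi}. The projection
theorem of \cite{Z} has been sharpened in \cite{Z2} and is not considered here.

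\subsection{Conventions and organization}

The relations $\lesssim$ and $\asymp$ hide constants that depend only on
fixed parameters. The two parts have independent notation.
Part~\ref{part:cantor} proves Theorem~\ref{main:cantor}, and
Part~\ref{part:spectral} proves Theorem~\ref{main:spectral}.

\part{Phase transitions of the delayed Cantor sets}\label{part:cantor}

\section{Branch equations and multipliers}

\subsection{The transfer map}

In this part $0<\theta<1$ and $s>d_0$. Put
\[
 \xi=sc,\qquad \mu=\frac\lambda{c\beta}\ge\frac{6.6}\beta,\qquad
 T(u)=u+\mu-\frac{h(u)}{\xi\beta}=u+\frac{s\lambda-h(u)}{\xi\beta}.
\]
Then $T(u)>u$ on $[0,1]$, and
\[
 T'(u)=1+\frac1{\xi\beta}\log\frac u{1-u},\qquad
 T''(u)=\frac1{\xi\beta u(1-u)}\ge\frac4{\xi\beta}.
\]
We work with the rescaled length and deficit
\begin{align*}
 l_f(t)&=\frac{L_f(t)}{c\beta}=\int_0^t\{\mu+f(v)-f(\beta v)\}\,dv,\\
 e_f(t)&=\frac{A_f(t)-sL_f(t)}{\xi\beta}=\int_0^t\{f(\beta v)-T(f(v))\}\,dv.
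\end{align*}
A pair has value at least $s$ exactly when $e_f\ge0$ on its window.

If $m_1,m_2$ are the means of $f$ on $(0,\beta t)$ and $(\beta t,t)$, then
$l_f(t)=t\{\mu+(1-\beta)(m_2-m_1)\}$. Hence
\begin{equation}\label{eq:length}
 \left|\frac{l_f(t)}{\mu t}-1\right|\le\frac{(1-\beta)\osc f}\mu
 \le\frac{\beta(1-\beta)}{6.6}\osc f.
\end{equation}
Since $\beta(1-\beta)<\log(1/\beta)$, every admissible pair satisfies
\begin{equation}\label{eq:tau}
 \beta^{1/3}<\tau/\theta<\beta^{-1/3}.
\end{equation}
Also $A_f(t)\le ct$ gives $d_\theta\le c/(\lambda-c/4)$. Thus $\xi<1/9$
whenever $s=d_\theta$.

\subsection{Orbit chains and the branch equations}

\emph{Region $n$} consists of the pairs with $\tau=\beta^n\sigma$,
$\beta\le\sigma\le1$. The \emph{nodes} are $t_{2j}=\beta^j$ and
$t_{2j+1}=\beta^j\sigma$, $j\ge0$, so that $\tau=t_{2n+1}$. A \emph{chain}
is a sequence $(z_j)_{j\ge0}$ in $[0,1]$. Chains $x,y$ define the
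\emph{two-chain profile}
\begin{equation}\label{eq:profile}
 f=x_j\ \text{ on }(t_{2j+1},t_{2j}),\qquad
 f=y_j\ \text{ on }(t_{2j+2},t_{2j+1}).
\end{equation}
We call $1-\sigma$ and $\sigma-\beta$ the \emph{shares} of $x$ and $y$. Put
\[
 \se_m(z)=\sum_{j\ge m}\beta^j\{z_{j+1}-T(z_j)\},\quad
 \sL_m(z)=\sum_{j\ge m}\beta^j(\mu+z_j-z_{j+1}),\quad
 \sr_m=\theta\sL_0-\sL_m.
\]
The profile \eqref{eq:profile} is admissible if and only if
\begin{equation}\label{eq:shares}
 (1-\sigma)\sr_{n+1}(x)+(\sigma-\beta)\sr_n(y)=0.
\end{equation}

Given $\kappa\ge0$, define $g,k$, and $p\in(0,1)$ by
\[
 g=\kappa\theta,\qquad k=\kappa(1-\theta),\qquad \beta T'(p)=1+(1-\beta)k.
\]
If $u,T(u),\ldots,T^m(u)$ lie in $(0,1)$, then
$z=(u,T(u),\ldots,T^m(u),p,p,\ldots)$ is an \emph{orbit chain of length $m$}.
Its pressure is
\begin{gather}
 \Pi_m(u)=\se_m(z)+\kappa\sr_m(z)
 =g\sum_{j<m}\beta^j(\mu+z_j-z_{j+1})+\beta^m\psi(z_m),\label{eq:Pi}\\
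 \psi(u)=p-T(u)-k(\mu+u-p)+\frac\beta{1-\beta}\{p-T(p)-k\mu\}.\notag
\end{gather}
Its \emph{weights} are $Z_j=1$ for $j\ge m$ and, recursively,
\begin{equation}\label{eq:weights}
 Z_{m-1}=\beta T'(z_m)+g+\beta k,\qquad
 Z_{j-1}=\beta Z_jT'(z_j)+(1-\beta)g\quad(0\le j<m).
\end{equation}
Write $\chi_j=(T^j)'(u)$. Differentiating \eqref{eq:Pi} and solving
\eqref{eq:weights} give
\begin{equation}\label{eq:Piprime}
 \Pi_m'(u)=g-g(1-\beta)\sum_{j=1}^m\beta^{j-1}\chi_j
 -\kappa\beta^m\chi_m-\beta^m\chi_{m+1}=\frac{g-Z_{-1}}\beta.
\end{equation}

An \emph{$n$-solution} at $\theta$ is a tuple $(s,\kappa,x_0,y_0)$, with
$s>d_0$ and $\kappa>0$, such that
\begin{equation}\label{eq:system}
 \Pi_{n+1}(x_0)=\Pi_{n+1}'(x_0)=\Pi_n(y_0)=\Pi_n'(y_0)=0,
\end{equation}
and such that the two orbit chains $x,y$ and their weights $X,Y$ satisfy
\begin{equation}\label{eq:open}
 g<X_0<Y_0<X_1<\cdots<Y_{n-1}<X_n<1,\qquad \sr_{n+1}(x)>0>\sr_n(y).
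\end{equation}
Its profile is \eqref{eq:profile}, with $\sigma\in(\beta,1)$ given by
\eqref{eq:shares}. This profile equals $p$ on $(0,\beta\tau)$ and has
$2n+3$ further cells.

\begin{theorem}[Branch and transition equations]\label{thm:branches}
There is at most one $n$-solution at each $\theta$. Its first coordinate
$s_n(\theta)$ is real analytic, with $s_n'>0$, on the open set where it exists.
For each $n\ge1$, the equation $s_{n-1}(\theta)=s_n(\theta)$ has exactly
one root $\theta_n$, and
\[
 |\log(\theta_n/\beta^n)|\le\beta(1-\beta)/100,\qquad
 s_n'(\theta_n)<s_{n-1}'(\theta_n).
\]
Set $\theta_0=1$. Region $n$ contains a maximizer of \eqref{eq:var} if and
only if $\theta_{n+1}\le\theta\le\theta_n$. In that case
$d_\theta=s_n(\theta)$, and the only maximizer in this region is the
profile of the $n$-solution.
\end{theorem}

The proof is completed in Section~\ref{sec:assembly}. Whenever a maximizer
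is under discussion, we take $s=d_\theta$.

\subsection{Two averaging operations}

The nodes are mapped to nodes by $t\mapsto\beta t$. Replacing $f$ by its
mean on each cell therefore preserves $l_f$ at the nodes. By Jensen's
inequality it does not decrease $e_f$ at any node, and it increases $e_f(1)$
unless $f$ is unchanged. The new deficit is affine on each cell. We call
this operation \emph{cell averaging}.

\begin{lemma}[Dilation averaging]\label{lem:dilation}
\textup{(a)} If $e_f\ge0$ on $[\tau,1]$ and $\tau<\tau'\le1$, then some
profile $\tilde f$ has $e_{\tilde f}>0$ on $[\tau',1]$.

\textup{(b)} Every maximizer is a two-chain profile with $e_f(\tau)=e_f(1)=0$.
\end{lemma}

\begin{proof}
Let $\tilde f(v)$ be the mean of $f(\rho v)$ over $\rho\in[\tau/\tau',1]$.
The profile $f(\rho\,\cdot)$ has deficit $e_f(\rho t)/\rho$, which is
nonnegative for $t\ge\tau'$. Strict convexity of $T$ gives
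$e_{\tilde f}(t)>0$, unless $f$ is essentially constant on
$(v\tau/\tau',v)$ for almost every $v<t$. In that case $f$ is constant on
$(0,t)$, and $T(u)>u$ gives $e_f(t)<0$, contrary to the hypothesis.
This proves (a).

Apply this to a maximizer. As $\tau'\downarrow\tau$ we have
$l_{\tilde f}(\tau')/l_{\tilde f}(1)\to\theta$, so $d_{\theta'}>d_\theta$
for every $\theta'\in(\theta,1)$. If $e_f(\tau)>0$, we could enlarge the
window to the left. If $e_f(1)>0$, we could extend $f$ past $1$ and rescale
time. Either operation contradicts strict monotonicity. Finally, the cell
average of a maximizer is a maximizer, so its deficit at $1$ also vanishes.
Hence it equals $f$.
\end{proof}

\subsection{Regional multipliers}

For a bounded nonnegative sequence $Z$, put
\[
 \Lambda_m(z;Z)=\sum_{j\ge0}\beta^jZ_j\{z_{j+1}-T(z_j)\}+\kappa\sr_m(z).
\]
If $Z_j=1$ for $j\ge m$, and $z_{j+1}=T(z_j)$ for $j<m$, this equals
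$\se_m(z)+\kappa\sr_m(z)$, whatever the other $Z_j$ are. In particular, it
equals $\Pi_m(z_0)$ on orbit chains.

The functional $\Lambda_m$ is a constant plus
$\sum_j\beta^{j-1}\{b_jz_j-\beta Z_jT(z_j)\}$, where $Z_{-1}=g$ and
\[
 b_j=Z_{j-1}-(1-\beta)g\ \ (j<m),\quad
 b_m=Z_{m-1}-g-\beta k,\quad
 b_j=Z_{j-1}+(1-\beta)k\ \ (j>m).
\]
Thus, if $Z_j>0$, the unique maximizing coordinate $z_j$ satisfies
\begin{equation}\label{eq:foc}
 \beta Z_jT'(z_j)=b_j.
\end{equation}
If $Z_j=0$ and $b_j\ne0$, the maximizing coordinate is $0$ or $1$.

Given $w_0,\ldots,w_{2n+1}\ge0$, put $X_j=\sum_{i\le2j}w_i$ and
$Y_j=\sum_{i\le2j+1}w_i$. Every two-chain profile in region $n$ satisfies
\begin{equation}\label{eq:lagr}
 \sum_iw_ie_f(t_i)+\kappa\{\theta l_f(1)-l_f(\tau)\}
 =(1-\sigma)\Lambda_{n+1}(x;X)+(\sigma-\beta)\Lambda_n(y;Y).
\end{equation}

\begin{lemma}[Existence of multipliers]\label{lem:mult}
Let $(f,\tau)$ be a maximizer in region $n$. There are $\kappa>0$ and a
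probability vector $(w_i)$ such that $w_ie_f(t_i)=0$ and
\begin{equation}\label{eq:dual}
 \Lambda_{n+1}(\,\cdot\,;X)\le0,\qquad \Lambda_n(\,\cdot\,;Y)\le0
\end{equation}
on all chains. Each chain of $f$ with positive share gives equality in its
inequality. The number $\kappa$ depends only on $f$ and $\theta$.
\end{lemma}

\begin{proof}
The variables $(\sigma,(1-\sigma)x,(\sigma-\beta)y)$ range over a convex set.
In these variables each $l_f(t_i)$ is affine. Each $e_f(t_i)$ is concave,
because the perspective of $T$ is convex. By \eqref{eq:var}, the functions
$e_f(t_0),\ldots,e_f(t_{2n+1})$ and $\theta l_f(1)-l_f(\tau)$ are never all
positive. The theorem of the alternative for concave functions~\cite{FGH}
then gives $w_i,\kappa\ge0$, not all zero, for which \eqref{eq:lagr} is
nonpositive everywhere. Taking $\sigma=\beta$ and $\sigma=1$ gives
\eqref{eq:dual}. At the maximizer all terms on the left of
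\eqref{eq:lagr} are nonnegative, which gives the stated equalities.

If $w=0$, then $\kappa>0$ and $b_j\ne0$ for $j\ge m$. Thus $f\in\{0,1\}$
on $(0,\tau)$ and $A_f(\tau)=0$, which is impossible. Normalize
$\sum_iw_i=1$. By \eqref{eq:foc}, $f=p$ on $(0,\beta\tau)$, so $f$
determines $k$ and $\kappa$.

If $\tau<\beta^n$, apply Lemma~\ref{lem:dilation}(a) with $\tau'=\beta^n$
and average on cells. This gives a profile with $\sigma=1$ and
$e(t_i)>0$ for all $i\le2n+1$, so $\kappa\ne0$. If $\tau=\beta^n$, then
$n\ge1$, and the same argument applies in region $n-1$.
\end{proof}

\section{Equalization and the analytic branches}

\subsection{Every constraint is active}

\begin{proposition}[Equalization]\label{prop:equal}
In Lemma~\ref{lem:mult}, $e_f=0$ on $[\tau,1]$. Each chain with positive
share is an orbit chain, of length $n+1$ for $x$ and $n$ for $y$. Its
weights are $X$ or $Y$, respectively, and exceed $g$ at all indices $j\ge0$.
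It satisfies its two equations in \eqref{eq:system}. If $\beta<\sigma<1$,
then $g<X_0<Y_0<\cdots<X_n$.
\end{proposition}

\begin{proof}
Put $W(v)=\sum_{t_i>v}w_i$ for $0<v<1$, and $W(v)=g$ for $v>1$. Off the
nodes, and where $W(v)>0$, equation \eqref{eq:foc} reads
\begin{equation}\label{eq:focW}
 \beta W(v)T'(f(v))=
 \begin{cases}W(v/\beta)-(1-\beta)g,&\tau<v<1,\\
 W(v/\beta)-g-\beta k,&\beta\tau<v<\tau.\end{cases}
\end{equation}
The second subtracted constant exceeds the first by $\beta\kappa>0$.
Call a maximal open subinterval of $(\tau,1)$ on which $W$ is constant a
\emph{block}. By Lemmas~\ref{lem:dilation} and~\ref{lem:mult}, $e_f$
vanishes at both ends of every block.

\smallskip\noindent\emph{Step 1: the last block.}
Let $W=w$ on the block $J$ ending at $1$, and suppose that $w\le g$.
If $w=0$, the coefficients $b_j$ on $J$ are $\beta g$ or $-(1-\beta)g$.
Hence $f\in\{0,1\}$ and $e_f'=-l_f'<0$ on $J$.

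If $w>0$, put $b=w-(1-\beta)g$. For $v\in J$, \eqref{eq:focW} gives
\[
 \beta wT'(f(v))\ge b\ge\beta W(\beta v)T'(f(\beta v)),\qquad W(\beta v)\ge w.
\]
For $b\ge0$ this implies $f(\beta v)\le f(v)<T(f(v))$. For $b<0$ it places
$f(\beta v)$ to the left of the minimum point $q$ of $T$, and
$q<T(q)\le T(f(v))$. Thus $e_f'<0$ on $J$ in every case, a contradiction.
Consequently $W$ is nonincreasing on $(0,\infty)$ and jumps at $1$.

\smallskip\noindent\emph{Step 2: convexity on blocks.}
Let $v$ move through any block. By \eqref{eq:focW}, $T'(f(v))$ is positive
and nonincreasing. Hence $T(f(v))$ is nonincreasing, and it drops strictly
when $v/\beta$ crosses a jump of $W$. Similarly, $f(\beta v)$ is
nondecreasing, and it rises strictly when $\beta v$ crosses $\tau$ or a
jump of $W$ in $(\tau,1)$. Thus $e_f$ is convex on the block. Being
nonnegative and zero at both ends, it vanishes identically.

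\smallskip\noindent\emph{Step 3: strict order.}
Neither type of crossing in Step~2 can therefore occur inside a block.
Starting from the jump at $1$, induction shows that $W$ jumps at every
$\beta^j\in(\tau,1)$. Starting from $\tau$, it shows that $W$ jumps at every
$\tau\beta^{-j}\in(\tau,1)$. This gives the strict inequalities.

Finally, $e_f'=0$ is the orbit relation $z_{j+1}=T(z_j)$, and
\eqref{eq:foc} is \eqref{eq:weights} with $Z_{-1}=g$.
Equations \eqref{eq:system} follow from \eqref{eq:Piprime} and
Lemma~\ref{lem:mult}.
\end{proof}

\subsection{Bounds at the two ends of the window}

Let $I=\{u\in(0,1):|h'(u)|\le0.112\}$. On this interval,
\begin{equation}\label{eq:I}
 |u-\tfrac12|\le0.028,\qquad 0.69\le h\le c,\qquad 4\le\xi\beta T''\le4.02.
\end{equation}
Since $T'(1/2)=1$ and $c-h(u)\ge2(u-1/2)^2$, it follows that
\begin{equation}\label{eq:firststep}
 u\in I,\ T'(u)\le\tfrac1{200}\quad\Longrightarrow\quad
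 u\le\tfrac12-0.24\xi\beta,\quad T(u)-u\ge\xi\beta/9.
\end{equation}

\begin{lemma}[Endpoint bounds]\label{lem:bounds}
Let $(f,\tau)$ be a maximizer with $\beta^{n+1}<\tau\le\beta^n$. Then $f$
takes its values in $I$, and
\[
 \osc f\le1.005\,\xi/4,\qquad \kappa\le\beta/200,\qquad X_n<1,\qquad
 p-T(y_n)\ge(\mu-1)\kappa.
\]
If $\tau<\beta^n$, then also $0<T'(x_0)\le\beta/200$.
\end{lemma}

\begin{proof}
By \eqref{eq:foc} and Proposition~\ref{prop:equal},
$-\beta k\le\beta T'(f)\le1+(1-\beta)k$. Equivalently,
\[
 -\xi\beta(1+k)\le\log\frac f{1-f}\le\xi(1-\beta)(1+k),
\]
and hence $\osc f\le\xi(1+k)/4$.

Insert $y$ into the first inequality of \eqref{eq:dual}. Since
$\Lambda_n(y;Y)=0$, only the term $j=n$ changes, and
\[
 0\ge\Lambda_{n+1}(y;X)=\beta^n\{(X_n-1)(p-T(y_n))+\kappa(\mu+y_n-p)\}.
\]
Thus $X_n<1$ and
\[
 \frac{5.6}\beta\kappa\le(\mu-1)\kappa\le p-T(y_n)\le\osc f\le\frac{1+\kappa}{36}.
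\]
This gives $\kappa\le\beta/200$ and the assertions about the values of $f$.

If $\tau<\beta^n$, insert $(x_0,y_0,y_1,\ldots)$ instead. The terms with
$j\ge1$ sum to $\beta\Pi_n(y_0)=0$, so
\[
 X_0(y_0-x_1)+g(\mu+x_0-y_0)\le0.
\]
Since $g=X_0T'(x_0)$, we obtain $0<T'(x_0)\le\osc f/(\mu-1)\le\beta/200$.
\end{proof}

Put $\eta=\beta(1-\beta)/220$. Every chain satisfies
\begin{equation}\label{eq:lm}
 \sL_m(z)=\beta^m\Bigl\{\frac\mu{1-\beta}+z_m-(1-\beta)\sum_{j>m}\beta^{j-m-1}z_j\Bigr\}.
\end{equation}
For a maximizer and its chains of positive share, Lemma~\ref{lem:bounds}
and \eqref{eq:length} therefore give
\begin{equation}\label{eq:eta}
 \left|\frac{(1-\beta)\sL_m(z)}{\mu\beta^m}-1\right|\le\eta,\qquad
 \left|\log\frac\tau\theta\right|\le\log\frac{1+\eta}{1-\eta}\le\frac{\beta(1-\beta)}{100}.
\end{equation}

\subsection{Aligned windows are never optimal}

\begin{proposition}[Exclusion of alignment]\label{prop:align}
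No maximizer has $\tau=\beta^N$ with $N\ge1$.
\end{proposition}

\begin{proof}
Such a maximizer consists of one orbit chain $y$ of length $N$, with
$\Pi_N(y_0)=0$, $T'(y_{N-1})>0$, and $T(y_N)<p$. It belongs to regions $N$
and $N-1$, with the same $\kappa$. The inequalities \eqref{eq:dual} for
these regions give $\Pi_{N+1}(y_0)\le0$ and $\Pi_{N-1}(y_0)\le0$.
By \eqref{eq:Pi},
\[
 \Pi_{m+1}(y_0)-\Pi_m(y_0)=\beta^m\Delta(y_m),\qquad
 \Delta(u)=g\{\mu+u-T(u)\}+\beta\psi(T(u))-\psi(u),
\]
for $m=N-1,N$. Hence $\Delta(y_{N-1})\ge0\ge\Delta(y_N)$.

On the other hand, $\psi'=-T'-k$ and the definition of $p$ give
\[
 \Delta'(u)=\kappa+T'(u)\{\beta T'(p)-\beta T'(T(u))-\kappa\}.
\]
For $y_{N-1}\le u\le y_N$ we have $T'(u)>0$, and Lemma~\ref{lem:bounds} gives
\[
 \beta T'(p)-\beta T'(T(u))\ge\frac4\xi\{p-T(y_N)\}\ge\frac4\xi(\mu-1)\kappa>\kappa.
\]
Thus $\Delta(y_{N-1})<\Delta(y_N)$, a contradiction.
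\end{proof}

\subsection{Maximizers and solutions of the branch equations}

For an orbit chain $z$ with weights $Z$, write
\[
 \mathcal A(z)=\sum_{j\ge0}\beta^jh(z_j),\qquad
 \mathcal H(z)=\sum_{j\ge0}\beta^j\frac{Z_j}g\,h(z_j).
\]

\begin{proposition}[Regional optimality and analyticity]\label{prop:branch}
\textup{(a)} Every maximizer in region $n$ is the profile of an $n$-solution.

\textup{(b)} The profile of an $n$-solution has $e_f=0$ on its window. It is
the only admissible pair in region $n$ with value at least $s$.

\textup{(c)} An $n$-solution continues analytically to nearby $\theta$, and
\begin{equation}\label{eq:slope}
 \mathcal S_n:=\frac{s_n(\theta)}{\theta s_n'(\theta)}
 =\frac{(1-\sigma)\mathcal H(x)+(\sigma-\beta)\mathcal H(y)}
       {(1-\sigma)\mathcal A(x)+(\sigma-\beta)\mathcal A(y)}>0.
\end{equation}
\end{proposition}

\begin{proof}
(a) Proposition~\ref{prop:align} and $\tau<1$ give $\beta<\sigma<1$.
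Proposition~\ref{prop:equal} and Lemma~\ref{lem:bounds} give
\eqref{eq:system} and the order of the weights. By \eqref{eq:eta},
$\sL_{n+1}(x)/\sL_0(x)<\sL_n(y)/\sL_0(y)$. By \eqref{eq:shares}, $\theta$
lies strictly between these ratios. This is the sign condition in \eqref{eq:open}.

(b) Let $w_i>0$ be the successive differences of $0,X_0,Y_0,\ldots,X_n,1$.
By \eqref{eq:Piprime}, both chains satisfy \eqref{eq:foc}. They are
therefore the unique maximizers of $\Lambda_{n+1}(\,\cdot\,;X)$ and
$\Lambda_n(\,\cdot\,;Y)$, and both maxima are zero. The deficit is constant
on the window, and \eqref{eq:lagr} shows that the constant is zero.

Take any admissible pair in region $n$ with value at least $s$, and average
it on cells. The left side of \eqref{eq:lagr} is then nonnegative and the
right side nonpositive. Hence its chains of positive share are $x$ and $y$,
and \eqref{eq:shares} fixes $\sigma$. The averaged deficit vanishes at $1$,
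so averaging did not change the profile.

(c) Let $z$ be either chain, and let $m$ be its length. Since $z$ is a
critical point of $\Lambda_m(\,\cdot\,;Z)$, the derivatives of $\Pi_m$ in
the parameters can be computed with $z$ and $Z$ fixed:
\[
 \partial_s\Pi_m=-\frac{g\,\mathcal H(z)}{s\xi\beta}<0,\qquad
 \partial_\kappa\Pi_m=\sr_m(z),\qquad \partial_\theta\Pi_m=\kappa\sL_0(z).
\]
If $m\ge1$, then $T'(z_0)=g/Z_0>0$, so $\chi_1,\ldots,\chi_{m+1}$ have positive
derivatives at $z_0$. Thus $\Pi_m''(z_0)<0$ by \eqref{eq:Piprime}; also
$\Pi_0''=-T''<0$. As $\Pi_m'(z_0)=0$, the Jacobian of \eqref{eq:system} is,
up to sign,
\[
 \Pi_{n+1}''\Pi_n''\,\{\partial_s\Pi_{n+1}\,\sr_n(y)-\partial_s\Pi_n\,\sr_{n+1}(x)\}\ne0.
\]
The implicit function theorem applies, and the conditions \eqref{eq:open}
are open. Differentiate $\Pi_{n+1}=\Pi_n=0$ in $\theta$ and add the results
with coefficients $1-\sigma$ and $\sigma-\beta$. The derivative of $\kappa$
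cancels by \eqref{eq:shares}. Since $\xi\beta\,l_f(1)=A_f(1)$, we obtain
\eqref{eq:slope}.
\end{proof}

\section{Corners and the Hausdorff endpoint}

\subsection{Adjacent branches cross transversally}

\begin{proposition}[Slope comparison]\label{prop:corner}
If regions $N-1$ and $N$ both contain maximizers at $\theta$, then
$s_N'(\theta)<s_{N-1}'(\theta)$.
\end{proposition}

\begin{proof}
The maximizer in region $N-1$ has chains $z^-,z$ of lengths $N-1,N$ and
multiplier $\kappa$. The one in region $N$ has chains $\tilde z,z^+$ of
lengths $N,N+1$ and multiplier $\tilde\kappa$. Both use the same map $T$.
Their initial times lie on opposite sides of $\beta^N$, so \eqref{eq:eta} gives
\begin{equation}\label{eq:near}
 |\log(\theta/\beta^N)|\le\log\frac{1+\eta}{1-\eta}\le\frac1{400}.
\end{equation}

\smallskip\noindent\emph{Step 1: order of the two chains of length $N$.}
By \eqref{eq:open}, $\sr_N(z)>0>\sr_N(\tilde z)$, so $z\ne\tilde z$.
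Since $\tilde z$ is the unique maximizer of its functional $\Lambda_N$,
\[
 \se_N(z)+\tilde\kappa\sr_N(z)<0=\se_N(z)+\kappa\sr_N(z).
\]
Hence $\kappa>\tilde\kappa$. By \eqref{eq:Piprime},
\begin{equation}\label{eq:kappa}
 \kappa\{1-G(z_0)\}=\frac{\beta^N}\theta\chi_{N+1}(z_0),\qquad
 G=(1-\beta)\sum_{j=1}^N\beta^{j-1}\chi_j+\frac{\beta^N}\theta\chi_N,
\end{equation}
and the same holds for $\tilde\kappa,\tilde z_0$. The functions $\chi_j$
are positive and increasing where $T'>0$. Therefore $z_0>\tilde z_0$, and
$z_j>\tilde z_j$ for every $j$. Put
\[
 \gamma=\log\frac{T'(z_0)}{T'(\tilde z_0)}>0,\qquad
 \omega=\max_{j\ge0}(z_j-\tilde z_j).
\]

\smallskip\noindent\emph{Step 2: $\omega\le\gamma/1000$.}
Write $\chi_j=\chi_j(z_0)$. The ratios $\chi_{j+1}/\chi_j=T'(z_j)$ increase
for $j\le N$, so the sequence is log-convex. Lemma~\ref{lem:bounds} gives
$\chi_1\le1/200$, and \eqref{eq:kappa} gives
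$\chi_{N+1}\le\kappa\theta\beta^{-N}\le1/190$. Thus
\[
 \chi_j\le1/190\quad(1\le j\le N+1),\qquad G(z_0)<1/2.
\]
The iterates of $T$ are increasing and convex where $T'>0$. Consequently,
for $0\le j\le N$,
\begin{equation}\label{eq:dz}
 z_j-\tilde z_j\le\chi_j(z_0-\tilde z_0)
 \le\chi_j\frac{\xi\beta}4T'(z_0)\gamma\le\chi_j\frac{\xi\beta^2}{800}\gamma.
\end{equation}
Convexity also gives $\chi_j(z_1-z_0)\le z_{j+1}-z_j$ for $j<N$.
By \eqref{eq:firststep} and Lemma~\ref{lem:bounds},
\[
 \sum_{j=1}^N\chi_j\le\sum_{j=0}^{N-1}\chi_j\le\frac{z_N-z_0}{z_1-z_0}\le\frac3\beta,
 \qquad T'(\tilde z_1)\ge\frac4{\xi\beta}(\tilde z_1-\tilde z_0)\ge\frac49.
\]
Together with \eqref{eq:I} and \eqref{eq:dz}, these bounds yield
\[
 \sum_{j=1}^N\log\frac{T'(z_j)}{T'(\tilde z_j)}
 \le\frac94\cdot\frac{4.02}{\xi\beta}\cdot\frac3\beta\cdot\frac{\xi\beta^2}{800}\,\gamma<\gamma.
\]
Hence $\chi_j(\tilde z_0)\ge e^{-2\gamma}\chi_j$ for $j\le N+1$, and
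$G(\tilde z_0)\ge e^{-2\gamma}G(z_0)$. Equation \eqref{eq:kappa} now gives
$\kappa/\tilde\kappa\le e^{2\gamma}(1+2\gamma)\le e^{4\gamma}$.
The constant tails of the two chains therefore satisfy
\[
 p-\tilde p\le\frac\xi4(\kappa-\tilde\kappa)\le\xi\kappa\gamma\le\frac\gamma{1800}.
\]
This and \eqref{eq:dz} prove the claim.

\smallskip\noindent\emph{Step 3: the other two chains have small shares.}
Let $a$ be the share of $z^-$ divided by that of $z$. Let $\tilde a$ be the
share of $z^+$ divided by that of $\tilde z$. By \eqref{eq:shares},
\[
 a=\frac{\sr_N(z)}{|\sr_{N-1}(z^-)|},\qquad
 \tilde a=\frac{|\sr_N(\tilde z)|}{\sr_{N+1}(z^+)}.
\]
Formula \eqref{eq:lm} gives $|\sL_m(z)-\sL_m(\tilde z)|\le\beta^m\omega$. Thus
\[
 \sr_N(z)+|\sr_N(\tilde z)|\le(\theta+\beta^N)\omega\le2.01\beta^N\omega.
\]
By \eqref{eq:eta} and \eqref{eq:near},
\[
 \min\{\beta|\sr_{N-1}(z^-)|,\ \sr_{N+1}(z^+)\}
 \ge\frac{\mu\beta^N}{1-\beta}(1-\beta-5\eta)\ge0.97\mu\beta^N.
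\]
Since $\mu\ge6.6$, it follows that $a/\beta+\tilde a\le\omega/3$.

\smallskip\noindent\emph{Step 4: comparison of the slopes.}
The normalized weights $V_j=Z_j/g$ of $z$ obey
\[
 V_0=\frac1{T'(z_0)},\qquad V_j=\frac{V_{j-1}-C_j}{\beta T'(z_j)}\quad(1\le j\le N),
 \qquad V_j=V_N\quad(j>N),
\]
where $C_j=1-\beta$ for $j<N$ and $C_N=1+\beta(1-\theta)/\theta$.
The normalized weights $\tilde V_j$ of $\tilde z$ obey the same recursion
with the same positive constants $C_j$. Since $0<T'(\tilde z_j)<T'(z_j)$,
induction gives $\tilde V_j\ge e^\gamma V_j$ for all $j$. On $I$ we have
$|(\log h)'|\le1/6$, so
\[
 \mathcal H(\tilde z)\ge e^{\gamma-\omega/6}\mathcal H(z),\qquad
 \mathcal A(\tilde z)\le e^{\omega/6}\mathcal A(z).
\]
The interlacing $Y_j\le X_{j+1}$ in region $N-1$ and \eqref{eq:I} give
$\mathcal H(z^-)\le2\mathcal H(z)/\beta$. Also
$\mathcal A(z^+)\le2\mathcal A(\tilde z)$. By \eqref{eq:slope},
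\[
 \mathcal S_{N-1}\le\frac{\mathcal H(z)}{\mathcal A(z)}\Bigl(1+\frac{2a}\beta\Bigr),\qquad
 \mathcal S_N\ge\frac{\mathcal H(\tilde z)}{\mathcal A(\tilde z)}\cdot\frac1{1+2\tilde a}.
\]
Steps 2 and 3 give
$\log(\mathcal S_N/\mathcal S_{N-1})\ge\gamma-\omega/3-2\omega/3>0$.
As $s_N(\theta)=s_{N-1}(\theta)$, this is the assertion.
\end{proof}

\subsection{Proof of the branch theorem}\label{sec:assembly}

\begin{proof}[Proof of Theorem~\ref{thm:branches}]
By Proposition~\ref{prop:branch}, an $n$-solution is the unique best pair in
region $n$. This pair determines $s,x_0,y_0,p$, and hence $\kappa$.
Uniqueness, analyticity, and $s_n'>0$ follow.

Let $K_n$ be the set of $\theta\in(0,1)$ at which region $n$ contains a
maximizer. The parameters $(\sigma,x,y)$ range over a compact product space
and $d_\theta$ is continuous, so $K_n$ is closed in $(0,1)$. Near each point of
$K_n$, the function $s_n$ is defined and $s_n(\theta)\le d_\theta$, with
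equality precisely on $K_n$.

By \eqref{eq:tau}, only region $0$ contains admissible pairs when
$\theta\ge\beta^{1/2}$. On $J_n=[\beta^{n+1/2},\beta^{n-1/2}]$, $n\ge1$, only
regions $n-1$ and $n$ do. The left endpoint of $J_n$ belongs only to $K_n$,
and the right endpoint only to $K_{n-1}$. By connectedness,
$K_{n-1}\cap K_n$ meets $J_n$.

Near any point of this intersection, $d_\theta=\max\{s_{n-1},s_n\}$.
Proposition~\ref{prop:corner} shows that nearby points on the left lie in
$K_n\setminus K_{n-1}$, and nearby points on the right in
$K_{n-1}\setminus K_n$. The intersection points are thus isolated and
finite in number. The open interval between two consecutive ones would be
a disjoint union of two nonempty relatively closed sets. Hence there is
exactly one such point $\theta_n$. The same connectedness argument shows that
the part of $J_n$ to its left lies only in $K_n$, and the part to its right
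only in $K_{n-1}$.

If $s_{n-1}(\theta)$ and $s_n(\theta)$ both exist, then \eqref{eq:tau} gives
$\theta\in J_n$, and $d_\theta$ is the larger of the two. Thus $\theta_n$ is the
only root of $s_{n-1}=s_n$. Its two maximizers have initial times on opposite
sides of $\beta^n$, so \eqref{eq:eta} gives the stated location.
\end{proof}

\subsection{The sharp endpoint constant}

\begin{proof}[Proof of Theorem~\ref{main:cantor}]
Parts (1) and (2) follow from Theorem~\ref{thm:branches} and
Proposition~\ref{prop:branch}(b). For (3), let $\theta\downarrow0$ and take a
maximizer, in region $n$ say. Then
\[
 n=\frac{\log\theta}{\log\beta}+O(1),\qquad \eps:=s\lambda-c\longrightarrow0,\qquad
 \phi(u):=T(u)-u=\frac{\eps+c-h(u)}{\xi\beta}.
\]
Constants below depend only on $\beta$ and $M$.

\smallskip\noindent\emph{The orbit crosses $1/2$.}
By Lemma~\ref{lem:bounds} and \eqref{eq:firststep}, $x_0\le1/2-0.24\xi\beta$.
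For $n\ge1$, the inequality $X_n>Y_{n-1}$ and \eqref{eq:weights} give
$T'(x_{n+1})>T'(y_n)>0$, hence $T(x_{n+1})>T(y_n)$. Therefore
\[
 0=\frac{e_f(\tau)}\tau\ge-\beta\phi(p)+(1-\beta)\{p-T(x_{n+1})\}.
\]
The function $-h'$ is convex on $[1/2,1)$, vanishes at $1/2$, and equals
$\xi(1-\beta)(1+k)$ at $p$. Thus
$c-h(p)\le\xi(1-\beta)(1+k)(p-1/2)/2$, and
\[
 T(x_{n+1})-\frac12\ge\frac{1-k}2\Bigl(p-\frac12\Bigr)-\frac\eps{\xi(1-\beta)}.
\]
For small $\eps$ the right side is bounded below by a positive constant.

Fix a sufficiently small $c_1>0$. For small $\eps$, the orbit starts to the
left of $U=[1/2-c_1,1/2+c_1]$, and $T(x_{n+1})$ lies to its right.
Outside $U$ the steps $\phi(x_j)$ are bounded below, so there are $O(1)$ of
them. Let $x_i,\ldots,x_{i'}$ be the terms in $U$. Then $i'-i=n+O(1)$.
Since $T$ is increasing along the orbit and $\phi\le c_1/2$ on $U$, we have
$x_i\le1/2-c_1/2$ and $x_{i'}\ge1/2+c_1/2$.

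\smallskip\noindent\emph{The passage time.}
Near $U$, both $\phi$ and $\phi'$ are small, $\phi''=O(1)$, and
$(\phi')^2=O(\phi)$. Hence
$\phi(u+t\phi(u))/\phi(u)=1+t\phi'(u)+O(\phi(u))$ for $0\le t\le1$. The function
\[
 \Phi(u)=\int_{1/2}^u\frac{dv}{\phi(v)}+\frac12\log\phi(u)
\]
therefore satisfies $\Phi(T(u))-\Phi(u)=1+O(\phi(u))$ on $U$. The errors along the
orbit sum to $O(1)$, because $\phi(x_j)=x_{j+1}-x_j$. Also $\log\phi=O(1)$ at
$x_i$ and $x_{i'}$. Using $c-h(1/2+v)=2v^2+O(v^4)$, we obtain
\[
 n=\int_{x_i}^{x_{i'}}\frac{dv}{\phi(v)}+O(1)
  =\xi\beta\int_\R\frac{dv}{\eps+2v^2}+O(1)
  =\frac{\pi c^2\beta}{\lambda\sqrt{2\eps}}+O(1).
\]
Thus $d_\theta-d_0=\eps/\lambda=\pi^2c^4\beta^2/(2\lambda^3n^2)+O(n^{-3})$,
which proves (3).
\end{proof}

\part{Spectral families at all real scales}\label{part:spectral}

\section{Splitting throughout the range of isolated bands}

\subsection{The perturbed operator}

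We recall the following from \cite[Section~4 and Appendix~A]{Z}. The
unperturbed operator $\mathsf K$ acts on the $(4m+1)$-dimensional space of
spherical harmonics of degree $2m\ge2$ as a scalar $a_m$, where
\[
 a_m\asymp m^{-3},\qquad a_m-a_{m+1}\asymp m^{-4}.
\]
It has four further positive eigenvalues, counted with multiplicity, all
in $(a_1,1/2]$. The positive points of $\mathcal E_\delta$ are the positive
eigenvalues of $\mathsf K+\delta\mathsf K^{1/2}P\mathsf K^{1/2}$, where $P$ is
multiplication by $(3x_3^2-1)/2$. Listed in decreasing order, they are
between $1-\delta$ and $1+\delta$ times the corresponding eigenvalues of
$\mathsf K$. In particular, $\mathcal E_\delta\subset[0,1]$.
The normalized harmonics satisfy
\begin{equation}\label{eq:rec}
 x_3Y_\ell^k=A_{\ell,k}Y_{\ell+1}^k+A_{\ell-1,k}Y_{\ell-1}^k,\qquad
 A_{\ell,k}^2=\frac{(\ell+1)^2-k^2}{(2\ell+1)(2\ell+3)}.
\end{equation}

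\subsection{Spacing within a band}

\begin{lemma}[Spacing for $\delta m\ll1$]\label{lem:spacing}
There are $c_0,m_0>0$ with the following property. For $m\ge m_0$,
$0<\delta\le c_0/m$, and integers $m\le k\le3m/2$, there are points
$\mu_{m,k}(\delta)\in\mathcal E_\delta$, uniformly Lipschitz in $\delta$, with
\[
 |\mu_{m,k}-a_m|\le\tfrac14\min_{j\ne m}|a_j-a_m|,\qquad
 \mu_{m,k}-\mu_{m,k'}\asymp\delta m^{-4}(k'-k)\quad(k<k').
\]
\end{lemma}

\begin{proof}
The closed span of the $Y_{2j}^k$ with $2j\ge k$ is invariant. On sequences
indexed by $j\ge m/2$, let $\mathsf A=\operatorname{diag}(a_j)$ and
$P^k_{ij}=\langle PY_{2j}^k,Y_{2i}^k\rangle$, with absent harmonics read as
zero. The real symmetric matrix $V^k=\mathsf A^{1/2}P^k\mathsf A^{1/2}$ is
tridiagonal and has norm $O(m^{-3})$. The eigenvalues of
$\mathsf A+\delta V^k$ are those of the invariant subspace, together with
the $a_j$ for $m/2\le j<k/2$.

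Let $\mu_{m,k}$ be the eigenvalue with the same rank as $a_m$. By Weyl's
inequality it is Lipschitz in $\delta$ and equals $a_m+O(\delta m^{-3})$.
For small $c_0$ this gives the first estimate, and
$\mu_{m,k}\in\mathcal E_\delta$. A real unit eigenvector $\varphi^k$ satisfies
$(\mu_{m,k}-a_j)\varphi^k_j=\delta(V^k\varphi^k)_j$. Here
$|\mu_{m,k}-a_j|\gtrsim m^{-4}$ for $j\ne m$, and
$|\mu_{m,k}-a_j|\gtrsim m^{-3}$ for $j\le0.9m$. With $e_m$ the $m$th basis
vector and a suitable sign,
\[
 \|\varphi^k-e_m\|\lesssim\delta m,\qquad
 \|\varphi^k\mathbf1_{j\le0.9m}\|\lesssim\delta.
\]

For $\ell+1\ge1.6m$ and $k\le1.5m$, the coefficient $A_{\ell,k}$ is bounded
below and has $k$-derivative $O(1/m)$. Thus the entries of $V^k-V^{k'}$ with
$\min\{i,j\}\ge0.8m$ form a matrix of norm $O((k'-k)m^{-4})$. The other entries
form a matrix of norm $O(m^{-3})$ supported on indices at most $0.9m$. Therefore
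\begin{align*}
 (\mu_{m,k}-\mu_{m,k'})\langle\varphi^k,\varphi^{k'}\rangle
 &=\delta\langle(V^k-V^{k'})\varphi^k,\varphi^{k'}\rangle\\
 &=\delta a_m(P^k_{mm}-P^{k'}_{mm})+O\bigl(c_0\delta(k'-k)m^{-4}+\delta^3m^{-3}\bigr).
\end{align*}
By \eqref{eq:rec},
$P^k_{mm}-P^{k'}_{mm}=3(k'^2-k^2)/\{(4m-1)(4m+3)\}\asymp(k'-k)/m$.
For small $c_0$ the first term dominates, and
$\langle\varphi^k,\varphi^{k'}\rangle\ge1/2$.
\end{proof}

For $N\ge m_0$ and $0<\delta\le c_0/(2N)$, let $\nu_{N,\delta}$ be the uniform
probability measure on the $\asymp N^2$ points $\mu_{m,k}(\delta)$ with
$N\le m<2N$. For $i\ge3$, the $i$th nearest band to any $x\in\R$ is at distance
$\gtrsim iN^{-4}$. Within a band, the $i$th nearest point is at distance
$\gtrsim i\delta N^{-4}$. Since $\sum_{i\le N}i^{-H}\lesssim N^{1-H}$, treating the two
nearest bands separately gives
\begin{equation}\label{eq:pot}
 \sup_x\int\min\Bigl\{1,\frac\rho{|x-y|^H}\Bigr\}\,d\nu_{N,\delta}(y)
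 \lesssim U_{N,\delta}(\rho)
 :=\frac1{N^2}+\frac1N\min\Bigl\{1,\frac{\rho N^{3H}}{\delta^H}\Bigr\}+\rho N^{3H}.
\end{equation}

\section{Covering costs at all real scales}

\subsection{A mass bound uniform in the perturbation}

\begin{proposition}[Uniform image mass]\label{prop:mass}
Almost surely, for every integer $K\ge1$ and all sufficiently large integers $R$,
\[
 \nu_{N,\delta}\bigl(B_H^{-1}(J)\bigr)\le8R^{1/K}U_{N,\delta}(|J|)
\]
whenever $m_0\le N\le R^K$, $0<\delta\le c_0/(4N)$, and $J$ is an interval
with $R^{-1}\le|J|\le1$.
\end{proposition}

\begin{proof}
Strong local nondeterminism \cite[Lemma~7.1]{Pi} states that, with $x_0=0$,
\[
 \operatorname{Var}\bigl(B_H(x_j)\mid B_H(x_1),\ldots,B_H(x_{j-1})\bigr)
 \gtrsim\min_{0\le i<j}|x_j-x_i|^{2H}.
\]
For an interval $J$ of length $\rho$, successive conditioning gives
\[
 \mathbb P\{B_H(x_1),\ldots,B_H(x_q)\in J\}
 \le C^q\prod_{j=1}^q\sum_{i=0}^{j-1}\min\{1,\rho|x_j-x_i|^{-H}\}.
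\]
Integrate in $x_q,\ldots,x_1$, in this order, using \eqref{eq:pot}. The
$q$th moment of $\nu_{N,\delta}(B_H^{-1}(J))$ is then at most
$C_qU_{N,\delta}(\rho)^q$. By Markov's inequality,
\begin{equation}\label{eq:tail}
 \mathbb P\bigl\{\nu_{N,\delta}(B_H^{-1}(J))>R^{1/K}U_{N,\delta}(\rho)\bigr\}\le C_qR^{-q/K}.
\end{equation}

Put $L=K+\lceil3/H\rceil$. Consider all $m_0\le N\le R^K$, all positive
multiples $\delta'\le c_0/(2N)$ of $R^{-L}$, and all dyadic intervals in
$[-R,R]$ with length in $[1/(2R),1]$. There are $O(R^{K+L+2})$ such triples.
Take $q>K(K+L+4)$. By Borel--Cantelli, almost surely none of the
corresponding events in \eqref{eq:tail} occurs for large $R$.

Given $\delta$, choose such a $\delta'$ in $[\delta,\delta+R^{-L}]$. Each point
$\mu_{m,k}$ moves by $O(R^{-L})$ between these parameters. The path is almost
surely $H/2$-H\"older on $[0,1]$, so each image point moves by at most $1/R$
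for large $R$. The $1/R$-neighborhood of $J$ is covered by eight dyadic
intervals of length in $(|J|/2,|J|]$, and $|B_H|\le R-1$ on $[0,1]$ for
large $R$. Since $U_{N,\delta}(\rho)$ is nondecreasing in $\rho$ and
nonincreasing in $\delta$, the assertion follows.
\end{proof}

\subsection{Proof of the spectral theorem}

\begin{proof}[Proof of Theorem~\ref{main:spectral}]
Fix a path which satisfies Proposition~\ref{prop:mass} and is
$\gamma$-H\"older on $[0,1]$ for every $\gamma<H$. The rest of the argument is
deterministic. Let $d(u)$ denote the minimum in \eqref{eq:D}, and put
$\Psi(v)=\min\{s,sv,v-\theta(1-s)\}$. Then $d(u)>s$ exactly when the numbers
\begin{equation}\label{eq:three}
 2u-s,\qquad \theta(1-s)-3Hu,\qquad u-\Psi(v(u))
\end{equation}
are all positive, and $d(u)<s$ exactly when one of them is negative.

\smallskip\noindent\emph{Divergence.}
The hypothesis on $\alpha$ says that $2\alpha\ge1-3H\alpha/\theta$. Also
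$1+(\alpha-v(\alpha))/\theta\ge1-3H\alpha/\theta$, since $H<1$. Hence
$d(\alpha)=1-3H\alpha/\theta\ge d(u)$ for $u\ge\alpha$. Given
$0<s<D_{\alpha,H}(\theta)$, continuity therefore provides $0<u<\alpha$ and
$\eps>0$ such that all three numbers in \eqref{eq:three} exceed $2\eps$.

Take $N=\lfloor r^{-u}\rfloor$ and $\delta=r^\alpha$, so that $\delta N\to0$.
For $r\le\rho\le r^\theta$,
\[
 N^{-2}\lesssim\rho^sr^{2u-s},\qquad
 \rho N^{3H}\le\rho^sr^{\theta(1-s)-3Hu},\qquad
 \min\{1,\rho r^{-v}\}\le\rho^sr^{-\Psi(v)}.
\]
Thus $U_{N,\delta}(\rho)\lesssim r^{2\eps}\rho^s$. Apply
Proposition~\ref{prop:mass} with $R=\lceil1/r\rceil$ and
$K>\max\{u,1/\eps\}$. For all small $r$, every interval $J$ with
$r\le|J|\le r^\theta$ has image mass $O(r^\eps|J|^s)$. Summing over a cover
gives $S^s_{r,\theta}(B_H(\mathcal E_{r^\alpha}))\gtrsim r^{-\eps}$.

\smallskip\noindent\emph{Convergence.}
Let $D_{\alpha,H}(\theta)<s<1$; here $\alpha>0$ is arbitrary. An interval of
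length $O(r^v)$, $v\ge0$, has cost $O(r^{\Psi(v)})$: use intervals of length
$r^\theta$, $r^v$, or $r$ according as $v\le\theta$, $\theta\le v\le1$, or $v\ge1$.

For dyadic $N=r^{-u}$, consider the eigenvalues that correspond to $a_m$,
$N\le m<2N$, in decreasing order. There are $O(N^2)$ of them. They lie in an
interval of length $O(N^{-3})$, and also in $N$ intervals of length
$O(r^\alpha N^{-3})$. Their image thus has cost $O(r^{E_\gamma(u)})$, where
\[
 E_\gamma(u)=\max\{s-2u,\ \Psi(3\gamma u),\ \Psi(\gamma(\alpha+3u))-u\}.
\]
By \eqref{eq:three}, $E_H>0$ on $[0,1/H]$. Choose $\gamma\in(H/2,H)$ and
$\eps>0$ with $E_\gamma\ge\eps$ on this interval. The blocks with $u\le1/H$
have total cost $O(r^\eps\log(1/r))$. All later blocks and zero lie in
$[0,Cr^{3/H}]$, whose image has diameter $o(r)$. This image and those of the
four low-degree eigenvalues cost $O(r^s)$. The total tends to zero.
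\end{proof}

\section{Further questions}

The first branch of $d_\theta$ is strictly concave near $\theta=1$~\cite{Z},
and every branch is strictly concave for Bedford--McMullen carpets~\cite{BK}.
We do not know whether each $s_n$ is concave on $[\theta_{n+1},\theta_n]$.
We have also not determined the transitions of $B_H(E_{\beta,M})$ for
$d_0<H<c/(\lambda-\beta c)$.

For $\alpha<\theta/(2\theta+3H)$, the relevant spectral bands overlap.
A matching lower bound in Theorem~\ref{main:spectral} would require control
of near coincidences between eigenvalues from different bands.

\end{document}
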